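# Universality of the exponential ramp in the many-body spectral form factor of free fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider non-interacting fermions with a random $N\times N$ single-particle Hamiltonian that need not be Gaussian or unitarily invariant. Its potential is only required to have a Hessian bounded from above, and its spectrum to concentrate on a limiting density. In the unitary class we prove one formula for the logarithm of the many-body spectral form factor, and of each of its moments, at all times $t\gg\sqrt{N/\ln N}$. The formula covers the exponential ramp, the approach to the plateau and the plateau, and it depends on the ensemble only through the density of states. For $t\ll N$ we also obtain the ramp in the orthogonal class. An example shows that universality fails below a constant multiple of $\sqrt{N/\ln N}$.

---

Free fermions in a chaotic medium form an integrable many-body system whose spectrum inherits correlations from the single-particle levels. Liao, Vikram and Galitski [1] studied these correlations for the Gaussian unitary ensemble (GUE). They found an exponential ramp in the many-body spectral form factor (SFF) and gave approximate expressions for its beginning and end. They argued that the ramp is universal, on the basis of a late-time upper bound for invariant ensembles.

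Winer, Jian and Swingle [2] obtained an exponent proportional to $t\ln(N/t)$ for the Gaussian Majorana model by a saddle-point calculation, and Ref. [3] extended that method to higher moments. Flynn, Vidmar and Ikeda [4,5] solved the circular unitary ensemble (CUE) exactly at integer times and reduced the other circular ensembles to transfer matrices. At fixed $t$, the GUE problem falls under Fisher–Hartwig asymptotics [6], which allow only a fixed number of zeros of the weight. All these results use Gaussian or exactly solvable disorder. Results for more general disorder concern other quantities, such as the single-particle SFF [7] and typical long-time values of the many-body SFF [8].

The averaged many-body SFF is an exponential moment dominated by rare spectra, so ordinary Wigner–Dyson universality does not determine it. Large deviations at the relevant speed are known for invariant log-gases [9]. Here we prove the universality proposed in Ref. [1] for a class that includes smooth Wigner matrices, and we find the time at which it sets in.

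*Model*— Let $h$ be complex Hermitian ($\beta=2$) or real symmetric ($\beta=1$), with eigenvalues $\lambda_j$ and empirical measure $\nu=N^{-1}\sum_j\delta_{\lambda_j}$. For $\hat H=\sum_{ij}\hat f_i^\dagger(h_{ij}-\mu\delta_{ij})\hat f_j$ and fixed $s>0$, define

$$
K_s(t)=\big\langle|\mathrm{Tr}\,e^{-it\hat H}|^{2s}\big\rangle=\Big\langle\prod_{j}\big|1+e^{it(\lambda_j-\mu)}\big|^{2s}\Big\rangle .\tag{1}
$$

The SFF is $K_1$. We make two assumptions on the law $\mathbb P$ of $h$.

**(H1)** It has a density proportional to $e^{-N\Phi_N(h)}$, where $\Phi_N$ is $C^2$ and $\mathrm{Hess}\,\Phi_N\le\kappa$ in the Hilbert–Schmidt metric. The constant $\kappa>0$ is independent of $N$.

**(H2)** There are a compact set $\Sigma$ and a probability density $\rho$, positive almost everywhere on $\Sigma$ and zero elsewhere, with the following property. For all $B,\delta>0$ there is $M$ such that, for large $N$ and outside an event of probability $e^{-BN}$:

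- $\|h\|\le M$;
- at most $M$ eigenvalues are farther than $\delta$ from $\Sigma$;
- $\nu$ is within $\delta$ of $\rho$ in bounded Lipschitz distance.

Nothing is assumed about local statistics or about the regularity of $\rho$. Examples include Wigner matrices with smooth log-Sobolev entries and multi-cut unitary ensembles (Sec. I D of the Supplemental Material).

*Results*— Let $F_s:[0,\infty)\to[0,\infty)$ be the linear interpolation of

$$
F_s(n)=\sum_{j=1}^n\ln\frac{\Gamma(j)\Gamma(j+2s)}{\Gamma(j+s)^2},\qquad n=0,1,2,\dots\tag{2}
$$

This is the logarithm of the $2s$-th moment of the $n\times n$ CUE characteristic polynomial [10]. In particular $F_1(n)=\ln(n+1)$. Put

$$
R_s(t)=\frac t{2\pi}\int F_s\Big(\frac{2\pi N\rho(x)}t\Big)dx .\tag{3}
$$

**Theorem.** *Assume (H1) and (H2).*

*(a) For $\beta=2$ there are $C$ and $\varepsilon_N\to0$ such that, for large $N$, all $t\ge1$ and all $\mu$,*

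$$
|\ln K_s(t)-R_s(t)|\le\varepsilon_NR_s(t)+CN/t.\tag{4}
$$

*Hence $\ln K_s(t)=(1+o(1))R_s(t)$ whenever $t\gg\sqrt{N/\ln N}$.*

*(b) For $\beta=1,2$ and $\sqrt{N/\ln N}\ll t\ll N$, uniformly in $\mu$,*

$$
\ln K_s(t)=(1+o(1))\,\frac{s^2|\Sigma|}{\pi\beta}\;t\ln\frac Nt .\tag{5}
$$

*(c) The error $N/t$ is optimal. There is $c>0$ such that, for any sequence $t\to\infty$ with $t\le\sqrt N$, some unitarily invariant ensemble satisfying (H1) and (H2) with the semicircle density has $\sup_\mu\ln K_1(t)\ge cN/t$ for large $N$.*

Since $R_1(t)=O(t\ln N)$, part (c) shows that the ramp formula fails in this class below a constant multiple of $\sqrt{N/\ln N}$.

*Details of calculation*— Averaging over eigenvectors turns (H1) into a convexity property of the joint eigenvalue density. Convexity controls the density of levels on all scales above $1/N$, even under the exponential weight in Eq. (1).

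For $t\ll N$ we use a loop equation with a test function whose sum over the levels vanishes. The unknown potential then contributes with a definite sign, which gives a lower bound on the response of the levels to the weight. The response is a harmonic function of the spectral parameter, and a Liouville argument turns the bound into an equality.

For $t\gtrsim N$ we cut the spectrum into windows of about $N^{1/10}$ levels. In almost every window, convexity bounds the conditional law by a determinantal one. We show that its kernel is close to the CUE kernel, and then add the contributions of the windows. Complete proofs are in the Supplemental Material.

*Discussion*— For the semicircle density and $\beta=2$, Eq. (5) gives $\ln K_1\sim(2/\pi)\,t\ln(N/t)$. In this range it corrects the approximate exponent $(t/4)\ln N$ of Ref. [1]. In the orthogonal class the exponent is twice as large.

For $t$ of order $N$, the slope of $F_1$ changes by $\ln[1-(n+1)^{-2}]$ at each integer $n\ge1$. Equation (4) therefore becomes

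$$
\ln K_1(t)=N\ln2+\sum_{n\ge1}\ln\Big[1-\frac1{(n+1)^2}\Big]\mathcal N(nt)+o(N),\qquad
\mathcal N(t)=\int\Big(N\rho-\frac t{2\pi}\Big)_+dx.\tag{6}
$$

Here $\mathcal N(t)$ is the usual deficit of the single-particle ramp below its plateau. The universal bound of Ref. [1] reads $\ln K_1\le N\ln2-\mathcal N(t)/4$. Equation (6) replaces it by an equality, in which $1/4$ becomes $\ln(4/3)$ and further terms appear. For the semicircle, the $n$-th term is present when $t<2N/n$.

Some hypothesis on rare events is necessary. Replace a GUE spectrum by independent semicircular levels with probability $e^{-\sqrt N}$. The limiting local statistics are unchanged, but $K_1(t)\ge2^{N-o(N)}$ whenever $t\to\infty$, so the ramp disappears.

The theorem does not cover discrete entry distributions or the orthogonal class at $t\gtrsim N$. It also does not resolve corrections of order $o(N)$ to $\ln K_s$ near the plateau.

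---

# Supplemental Material

Section I collects the consequences of convexity. Section II treats $t\ll N$. Section III treats $t\gtrsim N$ and completes parts (a) and (b). Section IV proves part (c).

Constants $C,c>0$ may depend on $s$ and on the constants in (H1) and (H2), but not on $N,t,\mu$. Throughout, $t\ge1$ and $N$ is large.

## I. Convexity and the density of levels

### A. The joint density

The eigenvalues have density $p(\lambda)=|\Delta(\lambda)|^\beta e^{-NU(\lambda)}$ on $\mathbb R^N$. Here $\Delta$ is the Vandermonde determinant, and $e^{-NU}$ is proportional to the Haar average of $e^{-N\Phi_N(O\lambda O^\dagger)}$.

By Hölder's inequality, an average of log-convex functions is log-convex. Thus $L=\kappa|\lambda|^2/2-U$ is symmetric and convex, and in particular it increases under majorization. This argument is familiar for orbital integrals [11]. With $v=\nabla U$ and $b=\nabla L=\kappa\lambda-v$, we have

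$$
(b_i-b_j)(\lambda_i-\lambda_j)\ge0,\qquad
U(\lambda')\le U(\lambda)+v(\lambda)\cdot(\lambda'-\lambda)+\tfrac\kappa2|\lambda'-\lambda|^2.\tag{S1}
$$

Translating $h$ by a fixed matrix $a$ and using (H1) gives $\langle e^{-N\,\mathrm{Tr}(a\nabla\Phi_N)}\rangle\le e^{N\kappa\,\mathrm{Tr}\,a^2/2}$. Multiply by $e^{-N\kappa\,\mathrm{Tr}\,a^2}$ and integrate over $a$. This yields $\langle e^{N\,\mathrm{Tr}(\nabla\Phi_N)^2/4\kappa}\rangle\le2^{N^2/2}$. Each $v_j$ is the conditional mean of $(O^\dagger\nabla\Phi_NO)_{jj}$ given $\lambda$, so the Jensen and Markov inequalities give

$$
\mathbb P(|v|^2>8\kappa N)\le e^{-N^2}.\tag{S2}
$$

### B. Smoothing the zeros

Define

$$
f_\eta(x)=\ln\big|1+e^{-t\eta}e^{it(x-\mu)}\big|^2,\qquad
K_{\sigma,\eta}=\big\langle e^{\sigma\sum_jf_\eta(\lambda_j)}\big\rangle .
$$

Let $\mathbb Q_{\sigma,\eta}$ be the law $\mathbb P$ reweighted by $e^{\sigma\sum f_\eta}/K_{\sigma,\eta}$.

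**Lemma 1.** $-CN^2\eta/t\le\ln K_s-\ln K_{s,\eta}\le sNt\eta$.

*Proof.* Put $r=e^{-t\eta}$. The upper bound follows from $|1+re^{i\theta}|^2\ge r|1+e^{i\theta}|^2$.

For the lower bound, let $ty\in[-\pi,\pi]$ be distributed according to the Poisson kernel of radius $r$. The average of $f_0(x+y)$ is $f_\eta(x)$. Also $y$ has mean zero and variance at most $\pi^2(1-r)/2t^2\le C\eta/t$. Shifting all eigenvalues by $y$ and using (S1) gives

$$
K_s\ge\Big\langle\exp\Big[s\sum_jf_0(\lambda_j+y)-Ny\sum_jv_j-\kappa N^2y^2/2\Big]\Big\rangle .
$$

Average over $y$ and apply Jensen's inequality. ∎

### C. The density of levels under exponential weights

Call a sequence of laws $\mathbb Q$ *admissible* if $d\mathbb Q/d\mathbb P\le e^{BN}$ for a fixed $B$. The conclusions of (H2) then hold under $\mathbb Q$ as well.

**Lemma 2.** *If $\mathbb Q$ is admissible and $\epsilon_N\to0$, then in $\mathbb Q$-probability*

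$$
\sup\Big\{\Big|\int\varphi\,d(\nu-\rho)\Big|:\ |\varphi|\le1,\ \mathrm{Lip}\,\varphi\le\epsilon_NN\Big\}\longrightarrow0 .
$$

*Moreover, the laws $\mathbb Q_{\sigma,\eta}$ with $0\le\sigma\le s$ and $1/N\le\eta\le1/t$ are admissible with a common $B$.*

*Proof.* **Step 1: a pointwise bound on $p$.** Fix $\lambda\in[-M,M]^N$ and $8/N\le\eta\le1$. Let $\rho_\eta$ be $\nu$ convolved with a centered Gaussian of variance $\eta^2$. Cut $\mathbb R$ into $N$ consecutive intervals of $\rho_\eta$-mass $1/N$. Choose independent points $\xi_j$ with density $N\rho_\eta$ on the $j$-th interval.

The relative entropy of the law of $\xi$ with respect to the ordered density $N!\,p$ is nonnegative. Hence

$$
\mathbb E\ln p(\xi)\le N+N\int\rho_\eta\ln\rho_\eta\le N+N\|\rho_\eta\|_2^2 .
$$

The vector $\mathbb E\xi$ majorizes $\lambda$. Indeed, the rightmost mass $k/N$ of $\rho_\eta$ has first moment at least that of the $k$ largest smoothed atoms, with equality for $k=N$. Therefore $\mathbb EL(\xi)\ge L(\mathbb E\xi)\ge L(\lambda)$. Also $\mathbb E|\xi|^2=|\lambda|^2+N\eta^2$.

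The Vandermonde terms satisfy

$$
\begin{aligned}
\sum_{i\ne j}\ln|\lambda_i-\lambda_j|&\le N^2\iint\ln|x-x'+i/N|\,d\nu\,d\nu+N\ln N,\\
\mathbb E\sum_{i\ne j}\ln|\xi_i-\xi_j|&\ge N^2\iint\ln|x-x'|\,\rho_\eta\rho_\eta+N\ln N-C_MN .
\end{aligned}
$$

For the second line, let $\theta_j$ be the length of the image of the $j$-th interval under $\arctan$. On that interval $|x-x'|\le\theta_j\sqrt{1+x^2}\sqrt{1+x'^2}$, and $\sum_j\ln\theta_j\le N\ln(\pi/N)$. This bounds the diagonal terms.

Writing the double integrals in Fourier space, we obtain

$$
\ln p(\lambda)\le C_MN+\tfrac\kappa2N^2\eta^2-N^2\int_0^\infty|\hat\nu(k)|^2w(k)\,dk,\tag{S3}
$$

where

$$
w(k)=\frac\beta{2k}\big(e^{-k/N}-e^{-\eta^2k^2}\big)-\frac{e^{-\eta^2k^2}}N .
$$

We have $w\ge-2/N$ for $k\le1/\eta$. For $k\ge1/\eta$, the bound $e^{-k/N}\ge e^{-\eta^2k^2/2}$ gives $w\ge\eta e^{-\eta^2k^2}/8$.

**Step 2: summing over scales.** Let $J(R)=\int_0^R|\hat\nu|^2$. Integrate the bound (S3) over $[-M,M]^N$ and take a union bound over dyadic $R=1/\eta\le N/8$. Outside an event of $\mathbb P$-probability $e^{-(B+1)N}$, we get

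$$
J(2R)-J(R)\le C/R+CR\,(1+J(R))/N,
$$

with $C$ depending on $B$. Since $J(1)\le1$ and the dyadic sums of $1/R$ and $R/N$ are bounded, iteration gives

$$
J(N/8)\le C,\qquad J(R_2)-J(R_1)\le C(1/R_1+R_2/N)\tag{S4}
$$

for dyadic $1\le R_1\le R_2\le N/8$.

Let $\mathcal F_R$ be the Fejér density, with Fourier transform $(1-|k|/R)_+$. Choose a dyadic $R\to\infty$ with $\epsilon_NN\ll R\ll N$. By (H2), $\hat\nu\to\hat\rho$ locally uniformly in probability. With (S4), this shows that $\rho\in L^2$ and that $\nu*\mathcal F_R\to\rho$ in $L^2$. The convergence also holds in $L^1$, since both are probability densities and $\Sigma$ is compact. Finally $\|\varphi-\varphi*\mathcal F_R\|_\infty\to0$ uniformly over the test functions. This proves the first claim.

**Step 3: admissibility.** Let $\mathcal C_\eta$ be the Cauchy density of width $\eta$. Then $\sum_jf_\eta(\lambda_j)=N\int f_0\,(\nu*\mathcal C_\eta)$. Since $\mathcal C_{1/N}\le C\,\mathcal C_{1/N}*\mathcal F_{N/8}$, Eq. (S4) gives $\|\nu*\mathcal C_\eta\|_2\le C$ for $\eta\ge1/N$.

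The function $f_0$ is bounded in $L^2$ on unit intervals, and $\nu*\mathcal C_\eta\le C/x^2$ for $|x|>2M$. Hence $\sum f_\eta\ge-CN$ with $\mathbb P$-probability at least $1/2$. So $K_{\sigma,\eta}\ge e^{-CN}$, while $f_\eta\le\ln4$. ∎

### D. Examples

Suppose that every 1-Lipschitz function $g$ of $h$ satisfies $\mathbb P(|g-\langle g\rangle|>r)\le2e^{-cNr^2}$. Suppose also that $\nu\to\rho$ in probability, and that the spectrum lies in any given neighborhood of $\Sigma$ with probability tending to one. Then (H2) holds. To see this, apply concentration to the following functions, which are 1-Lipschitz by the Hoffman–Wielandt inequality:

- $\|h\|$;
- $\sqrt N$ times the bounded Lipschitz distance from $\nu$ to $\rho$;
- $\big[\sum_j(\mathrm{dist}(\lambda_j,\Sigma)-\delta/2)_+^2\big]^{1/2}$.

This covers Wigner matrices whose independent, rescaled real coordinates have centered densities $e^{-V}$ that satisfy a logarithmic Sobolev inequality and have $V''$ bounded above [12]. It covers their deterministic deformations whenever the limiting spectrum is as stated.

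For $\beta=2$, take $\Phi_N=\mathrm{Tr}\,V(h)$, with $V''$ bounded above and $V$ growing quadratically. Assume that the equilibrium measure has a density that is positive almost everywhere on its support, and that the Euler–Lagrange inequality is strict off the support.

The empirical measure then concentrates at speed $N^2$ [12]. An eigenvalue outside a neighborhood of the support has probability at most $e^{-cN}$, and $c$ can be made arbitrarily large by enlarging the neighborhood [13]. By Hadamard's inequality for the correlation determinants, $M$ such eigenvalues have probability at most $(Ne^{-cN})^M$. So (H2) holds for any number of cuts.

## II. Loop equation approach

In this section $1/N\le\eta\le1/t$ and $0\le\sigma\le s$, and $\mathbb E$ is expectation under $\mathbb Q_{\sigma,\eta}$. Let $\mathcal Z=\mu+(2\mathbb Z+1)\pi/t$ be the set of zeros of $e^{f_0}$. With $d(x)=\mathrm{dist}(x,\mathcal Z)$,

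$$
|f_\eta'(x)|\le C/(d(x)+\eta).\tag{S5}
$$

Loop equations were applied to linear statistics in Ref. [14], and used to close moment bounds in Ref. [15]. We use a version in which the potential need not be known.

### A. A one-sided loop equation

For $z=E+iy$ with $y>0$, put $S(z)=\sum_j(\lambda_j-z)^{-1}$ and $x_j=(\lambda_j-E)/y$. Define

$$
A=y\,\mathrm{Im}\,S=\sum_j\frac1{1+x_j^2},\qquad Y+iX=y^2S'=\sum_j\frac1{(x_j-i)^2}.
$$

Then $|X|,|Y|\le A\le N$ and $\partial_y(A/y)=Y/y^2$. The negative part $Y_-$ is at most the number of eigenvalues within $y$ of $E$.

Since $A-Y=2\sum_j(1+x_j^2)^{-2}>0$, we may set

$$
\bar x=\frac X{A-Y},\qquad\psi(x)=\frac{x-\bar x}{(1+x^2)^2}.
$$

This choice gives $\sum_j\psi(x_j)=0$. As $\psi$ changes sign only at $\bar x$, Eq. (S1) implies $\sum_jb_j\psi(x_j)\ge0$. Because $\bar x$ is the mean of the $x_j$ with weights $(1+x_j^2)^{-2}$, we also have $\sum_jx_j\psi(x_j)\le A$. Thus

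$$
-Ny\sum_jv_j\psi(x_j)\ge-\kappa Ny^2A.\tag{S6}
$$

Let $D[g]=\sum_{i,j}\frac{g(x_i)-g(x_j)}{x_i-x_j}$, with $g'$ on the diagonal. With $\mathcal G=yS$, we have $D[(x-i)^{-1}]=-\mathcal G^2$ and $D[(x-i)^{-2}]=-2\mathcal G(Y+iX)$. Furthermore,

$$
\frac{2x}{(1+x^2)^2}=\mathrm{Im}\frac1{(x-i)^2},\qquad\frac2{(1+x^2)^2}=\mathrm{Im}\frac1{x-i}-\mathrm{Re}\frac1{(x-i)^2}.
$$

In $D[\psi]$ the terms containing $\mathrm{Re}\,\mathcal G$ cancel, leaving

$$
D[\psi]=-A(Y-\bar xX)\ge-AY.\tag{S7}
$$

Let $\omega(A,X,Y)\ge0$ be locally Lipschitz and supported in $\{Y\le A/2\}$, with $\omega$ and $A|\nabla\omega|$ bounded. On its support $|\bar x|\le2$ and $|\psi(x)|\le C(1+|x|)^{-3}$.

Integrate by parts along the vector field with components $y\,\omega\,\psi(x_j)$. The $x_j$-derivatives of $A,X,Y$ are $O((1+x_j^2)^{-1})$. Differentiating $\omega$ and $\bar x$ therefore produces $O(\omega+A|\nabla\omega|)$. With $T=y\sum_jf_\eta'(\lambda_j)\psi(x_j)$, Eqs. (S6) and (S7) give

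$$
\frac\beta2\,\mathbb E[\omega AY]\ge\mathbb E\Big[\omega\Big(\sigma T+\big(1-\tfrac\beta2\big)\sum_j\psi'(x_j)-\kappa Ny^2A\Big)\Big]-C\,\mathbb E\big[\omega+A|\nabla\omega|\big].\tag{S8}
$$

There is no boundary term, because the field and its divergence are bounded and $|v|$ is integrable.

### B. Bound on the negative part

**Lemma 3.** *Let $m(y)=1+(y/\eta)^{2/3}+Ny^2$. For all $E$ and $0<y\le1/t$,*

$$
\big(\mathbb E\,Y_-(E+iy)^2\big)^{1/2}\le Cm(y).
$$

*Proof.* Taking $\omega=Y_-/A$ in (S8) gives

$$
\mathbb EY_-^2\le C+C(1+Ny^2)\,\mathbb EY_-+C\,\mathbb E[\omega|T|].\tag{S9}
$$

For $y\le\eta$, Eq. (S5) gives $|T|\le CA$ on the support of $\omega$.

For $y>\eta$, put $u=y/\eta$, $l=\sqrt{\eta y}$ and $\gamma_a=(1+|a-E|/y)^{-3}$. Separate the eigenvalues according to whether $d(\lambda_j)\ge l$. At most $2A(a+il)$ of them lie within $l$ of $a$, so

$$
|T|\le C\sqrt u\,A+Cu\sum_{a\in\mathcal Z}\gamma_aA(a+il).
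$$

Integrating $\partial_y(A/y)=Y/y^2$ gives

$$
A(a+il)\le\frac lyA(a+iy)+l\int_l^yY_-(a+iy')\frac{dy'}{y'^2}.
$$

The spacing of $\mathcal Z$ exceeds $y$, so $\sum_a\gamma_a\le C$ and $\sum_a\gamma_aA(a+iy)\le CA(E+iy)$. Since $\omega\le1$,

$$
\omega|T|\le C\sqrt u\,Y_-+Cu\sum_a\gamma_a\,l\int_l^yY_-(a+iy')\frac{dy'}{y'^2}.
$$

Let $B_*$ be the supremum of $(\mathbb EY_-^2)^{1/2}/m(y)$ over all $E$ and $0<y\le1/t$. It is at most $N$, hence finite. The last term has expectation at most

$$
CB_*(u^{4/3}+\sqrt u\,Ny^2)\le CB_*m(y)^2 .
$$

So (S9) gives $B_*^2\le C(1+B_*)$. ∎

### C. The response function

Define

$$
G(z)=\frac{2\pi}t\sum_{a\in\mathcal Z}\mathbb E\,Y(a+z),
$$

and define $G^-$ in the same way with $Y_-$. For $y\le1/t$,

$$
G(x+iy)\ge-G^-(x+iy)\ge-Cm(y).\tag{S10}
$$

Indeed, Lemma 3 handles the $O(t)$ terms with $|a+x|\le M+1$. The other terms of $G^-$ vanish unless $\|h\|>M$, and contribute $O(Ne^{-N})$.

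We have the expansion

$$
\sum_{a\in\mathcal Z}(\lambda-a-z)^{-2}=t^2\sum_{k\ge1}(-1)^{k+1}k\,e^{ikt(z+\mu-\lambda)} .
$$

It shows that $g(z)=G(z)/y^2$ is harmonic and $2\pi/t$-periodic, with mean zero on horizontal lines. Comparing it with the Fourier series of $f_y$ gives

$$
\partial_y^2\,\mathbb E\sum_jf_y(\lambda_j)=\frac t\pi\,\frac{G(iy)}{y^2},\tag{S11}
$$

where the measure defining $\mathbb E$ is held fixed.

**Lemma 4.** *For $y\ge1/t$ we have $|G(x+iy)|\le Cm(1/t)(ty)^2e^{-ty}$. For all $y>0$,*

$$
|G(x+iy)|\le C\big[1+(y/\eta)^{2/3}+(ty)^{3/4}N/t^2\big].\tag{S12}
$$

*Proof.* On the line $y=1/2t$, the function $g$ has mean zero and is at least $-Ct^2m(1/t)$. The mean of $|g|$ on that line is therefore at most $Ct^2m(1/t)$. This bounds the Fourier coefficients of $g$ and proves both claims for $y\ge1/t$.

For $y<1/t$, the bounded harmonic function $g+Cm(y)/y^2$ is nonnegative on the line $\mathrm{Im}\,z=y/2$, and hence above it. Harnack's inequality in that half-plane gives

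$$
G(x+iy)\le\tfrac{31}{256}\,G(x+16iy)+Cm(y)\le16^{-3/4}\,G(x+16iy)_++Cm(y).
$$

Iterate until the height lies in $[1/t,16/t)$. Summing the geometric series gives the upper bound in (S12). The lower bound is (S10). ∎

### D. The limit of the response

**Lemma 5.** *Let $\sigma=s$, $t\ge\sqrt{N/\ln N}$ and $t/N\to0$. Fix $\alpha\in(0,1)$ and put $\eta=t^{-1}(t/N)^\alpha$. Then, for each $u>0$,*

$$
G(iu\eta)\longrightarrow\frac{2s|\Sigma|}\beta\,\frac{u^2}{(1+u)^2}.
$$

*Proof.* We have $N\eta\to\infty$ and $t\eta\to0$. Considering $t\le N^{3/4}$ and $t>N^{3/4}$ separately shows that $(t\eta)^{3/4}N/t^2\to0$, and so $N\eta^2\to0$. Let $a(E)$ be a point of $\mathcal Z$ nearest to $E$. Convergence in measure will refer to $dE\otimes\mathbb Q_{s,\eta}$, with $E\in\Sigma$.

**Step 1: the density is locally constant.** For each fixed $\zeta=\xi+iu$ with $u>0$, we claim that in measure

$$
N^{-1}\mathrm{Im}\,S(a(E)+\eta\zeta)\to\pi\rho(E).\tag{S13}
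$$

First replace the height $u\eta$ by $1/t$. The $L^1(\Sigma)$ distance between $\nu*\mathcal C_{1/t}$ and $\rho*\mathcal C_{1/t}$, both evaluated at $a(E)+\eta\xi$, equals $\int\varphi\,d(\nu-\rho)$ for some $\varphi$ with $|\varphi|\le C$ and $\mathrm{Lip}\,\varphi\le Ct$. It tends to zero by Lemma 2. The nontangential convergence of Poisson integrals then gives the claim at height $1/t$.

To descend to height $u\eta$, integrate $\partial_y\mathrm{Im}\,S=Y/y^2$. By (S10) and (S12),

$$
\int\mathbb E|Y(a(E)+\eta\xi+iy)|\,dE=G+2G^-\le C(1+y/\eta)^{3/4}.
$$

The change in $N^{-1}\mathrm{Im}\,S$ thus has $L^1$ norm $O(1/N\eta)$. This proves (S13).

Now evaluate the quantities of Sec. II A at $z=a(E)+\eta\zeta$, so that $y=u\eta$. Poisson kernels multiplied by $1+x^2$ span a dense subspace of $C(\mathbb R\cup\{\infty\})$. So (S13), applied at all points of the half-plane, implies

$$
\frac1{Ny}\sum_j\varphi(x_j)\to\rho(E)\int\varphi
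$$

whenever $(1+x^2)\varphi$ belongs to that space. In particular $A/Ny\to\pi\rho(E)$, while $X/A$, $Y/A$, $\bar x$ and $\sum_j\psi'(x_j)/A$ tend to zero.

As a function of $x_j$, the quantity $yf_\eta'(\lambda_j)$ is bounded and converges locally uniformly to $2\,\mathrm{Re}\,(x_j+(\xi+i)/u)^{-1}$. A residue calculation gives

$$
\frac TA\to\frac2\pi\,\mathrm{Re}\int\frac{x\,dx}{(1+x^2)^2\,(x+(\xi+i)/u)}=-u^2\,\mathrm{Re}\frac1{(\zeta+i)^2}.\tag{S14}
$$

**Step 2: a lower bound.** Take $\omega=\chi/A$ in (S8), where $\chi=\chi_1(A/\delta Ny)\,\chi_2(Y/A)$. The cutoff $\chi_1$ rises smoothly from $0$ to $1$ on $[1,2]$, and $\chi_2$ falls from $1$ to $0$ on $[1/4,1/2]$. For fixed $\delta$,

$$
\frac\beta2\,\mathbb E[\chi Y]\ge\mathbb E\Big[\chi\,\frac{sT+(1-\beta/2)\sum_j\psi'(x_j)}A\Big]-o(1).
$$

The integrand on the right is bounded. We may therefore integrate over $E\in\Sigma$ and use (S14).

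The remaining contributions to $G(\eta\zeta)=\int\mathbb EY\,dE$ are bounded below as follows.

- By Lemma 3 and Cauchy–Schwarz, the term $(1-\chi)Y$ contributes at least $-C|\{0<\pi\rho<2\delta\}|^{1/2}-o(1)$.
- If $\Sigma_\delta$ is the $\delta$-neighborhood of $\Sigma$, then $\Sigma_\delta\setminus\Sigma$ contributes at least $-C|\Sigma_\delta\setminus\Sigma|$.
- Outside $\Sigma_\delta$, only eigenvalues farther than $\delta/2$ from $\Sigma$ can make $Y$ negative. Each contributes at least $-2\pi/t$, and their expected number is bounded by (H2).

Letting $\delta\to0$ gives, at every point of the upper half-plane,

$$
\liminf\frac{G(\eta\zeta)}{u^2}\ge H(\zeta):=-\frac{2s|\Sigma|}\beta\,\mathrm{Re}\frac1{(\zeta+i)^2}.
$$

**Step 3: equality.** The functions $G(\eta\zeta)/u^2$ are harmonic, and by (S12) they are locally bounded. Let $\tilde H$ be a subsequential limit. Then $\tilde H-H$ is harmonic and nonnegative, and (S12) shows that it is $O(u^{-4/3})$ along the imaginary axis. Harnack's inequality gives

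$$
(\tilde H-H)(i)\le u\,(\tilde H-H)(iu)\to0\qquad(u\to\infty).
$$

Hence $\tilde H=H$. Setting $\zeta=iu$ finishes the proof. ∎

### E. Results

Let $t\le N$. At $\eta=1/t$, Eq. (S11) and Lemma 4 give $\partial_\sigma\ln K_{\sigma,1/t}=O(t+N/t)$. Hence $\ln K_{s,1/t}=O(t+N/t)$. For $\sigma=s$, Eq. (S11) also gives

$$
-\eta\,\partial_\eta\ln K_{s,\eta}=\frac{st}\pi\int_1^\infty G(iu\eta)\frac{du}{u^2}.
$$

Integrate from $\eta=1/N$ to $1/t$, and apply Lemma 1 at $\eta=1/N$. With $\eta=t^{-1}(t/N)^\alpha$,

$$
\ln K_s(t)=\frac{st}\pi\ln\frac Nt\int_0^1d\alpha\int_1^\infty G(iu\eta)\frac{du}{u^2}+O(t+N/t).\tag{S15}
$$

Truncate $G(iu\eta)$ at $\pm C'u^{2/3}$, with $C'$ large. By (S12), the part removed is at most $C(tu\eta)^{3/4}N/t^2$, and it contributes $O(N/t)$ to (S15). Thus

$$
|\ln K_s(t)|\le C\,[\,t\ln(N/t)+t+N/t\,]\qquad(1\le t\le N).\tag{S16}
$$

If $t\ge\sqrt{N/\ln N}$ and $t/N\to0$, then Lemma 5 and dominated convergence apply to the truncated function. Since $\int_1^\infty(1+u)^{-2}du=1/2$,

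$$
\ln K_s(t)=(1+o(1))\,\frac{s^2|\Sigma|}{\pi\beta}\,t\ln\frac Nt+O(N/t).\tag{S17}
$$

The sequence $\mu$ was arbitrary, so this proves part (b).

## III. Determinant approach

Now let $\beta=2$. We condition on the levels outside a window, as in the local equilibrium method of Ref. [16].

### A. A single window

Consider sequences of weights

$$
W(x)=e^{\gamma x}\prod_{y\in\mathcal Y}(x-y)^2\qquad(0<x<1),
$$

where $\gamma$ is real and $\mathcal Y$ is a finite collection of real points outside $(0,1)$. These data may vary arbitrarily as the particle number $n$ tends to infinity.

The law $\mathbb M_0\propto\Delta(x)^2\prod_{j\le n}W(x_j)$ is determinantal. Its kernel is the projection $P$ onto the functions $\sqrt W\,q$, where $q$ is a polynomial of degree less than $n$. Let $\Pi$ be the CUE projection onto the modes $e^{2\pi ikx}$ with $-n/2\le k<n/2$.

For any weight on $(0,1)$ and real $g$, we have the standard bounds [17]

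$$
\mathrm{Var}\sum_jg(x_j)=\|(1-P)gP\|_{\rm HS}^2\le\Gamma_g:=\min\{n\|g\|_\infty^2,(\mathrm{Lip}\,g)^2\}.
$$

The second bound holds because $\|[g,P]\|_{\rm HS}\le\mathrm{Lip}\,g\,\|[x,P]\|_{\rm HS}$, and $(1-P)xP$ has rank one and norm at most one. The bounds persist when the weight is multiplied by $e^{\theta g}$. So the logarithmic moment generating function has second derivative at most $\Gamma_g$, and

$$
\mathrm{Prob}\Big(\Big|\sum_jg(x_j)-\text{mean}\Big|>r\Big)\le2e^{-r^2/2\Gamma_g}.\tag{S18}
$$

The next lemma is an averaged form of sine-kernel universality for varying weights. Pointwise versions under other hypotheses are in Ref. [18].

**Lemma 6.** *If $n^{-1}P(x,x)\,dx\to dx$ weakly, then $\|P-\Pi\|_{\rm HS}^2=o(n)$.*

*Proof.* **Step 1: the potential.** Write $W=e^{-2nV_n}$. For $g\in C_c^\infty(0,1)$, integration by parts and (S18) give

$$
\int V_n'g\,\frac{P(x,x)}n\,dx\to\frac12\iint\frac{g(x)-g(y)}{x-y}\,dx\,dy=\int g(x)\ln\frac x{1-x}\,dx .
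$$

Since $V_n'$ is increasing, it follows that $V_n'\to\ln(x/(1-x))$ locally uniformly.

The function $V_n''(x)=n^{-1}\sum_{y\in\mathcal Y}(x-y)^{-2}$ is positive and convex with locally bounded integrals, so it is locally bounded. Also $|V_n''(z)|\le V_n''(\mathrm{Re}\,z)$. Rescale $W$ by a suitable constant. Vitali's theorem then shows that $V_n$ converges locally uniformly in the strip $0<\mathrm{Re}\,z<1$ to

$$
V_\infty(z)=z\ln z+(1-z)\ln(1-z)-1 .
$$

In this strip, $\int_0^1\ln|z-y|\,dy=\mathrm{Re}\,V_\infty(z)+\pi|\mathrm{Im}\,z|$.

**Step 2: growth off the axis.** Let $\phi=e^{-nV_n}q$ be a unit vector in the range of $P$. Apply $\sup_I|q|\le n|I|^{-1/2}\|q\|_{L^2(I)}$ on intervals of length $1/n$. This gives $|q|\le e^{nV_\infty+o(n)}$ on each $[\delta',1-\delta']$.

Now apply the maximum principle to $\ln|q|$ minus $n$ times the logarithmic potential of the uniform probability on $[\delta',1-\delta']$. These potentials converge uniformly as $\delta'\to0$. We obtain

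$$
|\phi(z)|\le e^{n\pi|\mathrm{Im}\,z|+o(n)},\tag{S19}
$$

locally uniformly in the strip and uniformly in $\phi$.

**Step 3: frequency localization.** Fix a small $\delta>0$ and put

$$
\chi(z)=\sqrt{n/\pi}\int_{2\delta}^{1-2\delta}e^{-n(z-x')^2}dx' .
$$

Then $|\chi(x+iy)|\le e^{ny^2}\chi(x)$, and $\chi(\delta),\chi(1-\delta)\le e^{-n\delta^2}$.

For $|k|\ge n(\pi+\delta)$, shift the contour of $\int_\delta^{1-\delta}\chi\phi\,e^{-ikx}dx$ to $\mathrm{Im}\,z=-(\delta/2)\,\mathrm{sgn}\,k$. With $k'=|k|-n(\pi+\delta/2)$, Eq. (S19) bounds the integral by

$$
e^{o(n)}\big(e^{-\delta k'/2}+2e^{-n\delta^2}/k'\big).
$$

The sum of the squares over these $k\in2\pi\mathbb Z$ is exponentially small. Let $\Pi'$ project onto the modes with $|k|<n(\pi+\delta)$, and put $\tilde\chi=\chi\,\mathbf 1_{[\delta,1-\delta]}$. We have shown that $\|(1-\Pi')\tilde\chi P\|_{\rm HS}\to0$.

By hypothesis $\|(1-\tilde\chi)P\|_{\rm HS}^2\le C\delta n$, and $\Pi'-\Pi$ has rank at most $C\delta n$. Since $P$ and $\Pi$ have equal rank,

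$$
\|P-\Pi\|_{\rm HS}^2=2\|(1-\Pi)P\|_{\rm HS}^2\le C\delta n .
$$

Let $\delta\to0$. ∎

Let $|\varphi|\le B$ and $0\le\sigma\le s$, where $\varphi$ and $\sigma$ may vary along the sequence. Put

$$
\mathbb M_\sigma\propto e^{\sigma\sum\varphi(x_j)}\mathbb M_0,\qquad
\Lambda(\sigma)=\ln\det\big[1+\Pi(e^{\sigma\varphi}-1)\Pi\big].
$$

Fix a tolerance tending to zero. Call a configuration *flat* if its empirical measure is within that tolerance of the uniform measure, in bounded Lipschitz distance.

**Lemma 7.** *For each $\delta>0$ there is $c=c(\delta,B)>0$ such that, for large $n$,*

$$
\mathbb M_\sigma\Big(\text{flat and }\Big|\sum_j\varphi(x_j)-\Lambda'(\sigma)\Big|>\delta n\Big)\le2e^{-cn}.
$$

*Proof.* We need only consider those $n$ for which $\mathbb M_\sigma(\text{flat})\ge e^{-n}$. For them, $\mathbb M_0(\text{flat})\ge e^{-Cn}$. By (S18), Lipschitz averages concentrate at speed $n^2$. The mean density must therefore converge to the uniform one, and Lemma 6 applies.

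Define $\Lambda_P$ like $\Lambda$, with $P$ in place of $\Pi$. The operators in the two determinants are uniformly bounded below by a positive constant. So, uniformly on $[-1,s+1]$,

$$
|\Lambda_P-\Lambda|\le C\|P-\Pi\|_1\le C\sqrt{2n}\,\|P-\Pi\|_{\rm HS}=o(n).
$$

Both second derivatives are variances and lie in $[0,B^2n]$. Hence $\Lambda_P'(\sigma)=\Lambda'(\sigma)+o(n)$. Since $\Lambda_P'(\sigma)$ is the mean of $\sum\varphi(x_j)$ under $\mathbb M_\sigma$, Eq. (S18) finishes the proof. ∎

### B. Adding the windows

Assume $t\ge\tau_0N$ for a fixed $\tau_0>0$. Fix $\epsilon>0$ and set $\eta=\epsilon/t$. Then $|f_\eta|\le B$ for a constant $B=B(\epsilon)$, so each $\mathbb Q_{\sigma,\eta}$ is admissible. We work under this law, with $\sigma\in[0,s]$ fixed.

Partition $\mathbb R$ into windows $I$, each containing $r=\lceil tN^{-9/10}\rceil$ periods of $f_\eta$. Their length is $\ell/N$, where $\ell\sim2\pi N^{1/10}$. Let $n_I$ be the number of eigenvalues in $I$.

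**The CUE value.** Let $D_n$ be the $n\times n$ Toeplitz determinant of $|1+e^{-\epsilon}e^{i\theta}|^{2\sigma}$. Let $F^\epsilon_\sigma$ be the linear interpolation of $\ln D_n$, with $D_0=1$.

Rescale a window to $(0,1)$ and let $\varphi$ be the rescaled $f_\eta$. Multiplication by $e^{\sigma\varphi}$ couples only modes that are congruent modulo $r$. The determinant therefore splits into $r$ Toeplitz blocks of sizes $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$, and

$$
\Lambda(\sigma)=r\,F^\epsilon_\sigma(n/r).\tag{S20}
$$

This is the CUE factorization of Refs. [5,19].

The ratio $D_{n+1}/D_n$ is the minimal weighted squared norm of a monic polynomial of degree $n$. Its logarithm is therefore $B$-Lipschitz in $\sigma$. It follows that $\partial_\sigma F^\epsilon_\sigma(y)$ is $B$-Lipschitz in $y$.

**Most windows are regular.** Let $d_I$ be the supremum of

$$
\Big|\sum_{\lambda_j\in I}g(\lambda_j)-\frac N{|I|}\int_I\rho\int_Ig\Big|
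$$

over functions with $|g|\le1$ and $\mathrm{Lip}\,g\le1/|I|$. We claim that $\sum_Id_I=o(N)$ in probability.

To prove this, join optimizing functions from all windows. Multiply the result by a cutoff that vanishes at the window endpoints and equals one outside end zones of relative length $\delta$. Lemma 2 applies both to the product and to the cutoff, since their Lipschitz constants are $O(N/\delta\ell)$. The end zones have $\rho$-mass $O(\delta)+o(1)$, and the window averages of $\rho$ converge to $\rho$ in $L^1$. Letting $\delta\to0$ proves the claim.

In particular, the histogram with values $n_I/\ell$ converges to $\rho$ in $L^1$. Consequently, windows of total length $o(1)$ contain $o(N)$ eigenvalues.

Call $I$ *regular* if all of the following hold:

1. $\sqrt\ell\le n_I\le\ell^2$.
2. Its rescaled configuration is flat.
3. Some $\bar v\in\ell^{-3}\mathbb Z$ with $|\bar v|\le\ell+1$ satisfies $|v_j-\bar v|\le\ell^{-3}$ for every $\lambda_j\in I$.

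If the flatness tolerance tends to zero slowly enough, the windows violating condition 1 or 2 contain $o(N)$ eigenvalues.

For condition 3, Eq. (S2) shows that only $O(N/\ell^2)$ windows contain an eigenvalue with $|v_j|>\ell$. In the other windows, $b_j=\kappa\lambda_j-v_j$ is monotone in $\lambda_j$ and bounded by $2\ell$. So it varies by more than $\ell^{-3}/2$ in only $O(\ell^4)$ of them. The term $\kappa\lambda_j$ varies by $o(\ell^{-3})$ in each window. The windows violating condition 3 thus have total length $O(1/\ell+\ell^5/N)=o(1)$.

Hence, with probability tending to one, irregular windows contain $o(N)$ eigenvalues.

**Comparison with a determinantal law.** Condition on which labels lie in $I$, and on the positions of all other eigenvalues. Fix one of the $O(\ell^4)$ values of $\bar v$. Replacing $U$ by $\bar v\sum_{\lambda_j\in I}\lambda_j$ turns the conditional law, after rescaling, into a law $\mathbb M_\sigma$ of Sec. III A. The true conditional law has density proportional to

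$$
\mathcal R=\exp\Big(-NU+N\bar v\sum_{\lambda_j\in I}\lambda_j\Big)
$$

with respect to it.

Let $x$ be a configuration that is regular with this $\bar v$, and let $x'$ be any configuration of the same particles in $I$. By (S1),

$$
\ln\mathcal R(x)-\ln\mathcal R(x')\le n_I\ell^{-2}+\kappa n_I\ell^2/2N\le2 .
$$

So the normalized conditional density is at most $e^2$ at every such $x$.

Apply Lemma 7, which is uniform because it holds along arbitrary sequences. A union bound over $\bar v$ and over the $O(N)$ windows meeting $[-M,M]$ has total error $O(N\ell^4e^{-c\sqrt\ell})$. Hence, with probability tending to one, every regular window satisfies

$$
\Big|\sum_{\lambda_j\in I}f_\eta(\lambda_j)-r\,\partial_\sigma F_\sigma^\epsilon(n_I/r)\Big|\le\delta n_I .\tag{S21}
$$

### C. Results

For any window, both terms on the left of (S21) are bounded by $Bn_I$. Sum over the windows, use the $L^1$ convergence of the histogram and the Lipschitz bound, and let $\delta\to0$. Taking expectations gives

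$$
\partial_\sigma\ln K_{\sigma,\eta}=\frac t{2\pi}\int\partial_\sigma F^\epsilon_\sigma\Big(\frac{2\pi N\rho}t\Big)dx+o(N).
$$

We integrate over $\sigma\in[0,s]$ by bounded convergence.

The proof of Lemma 1 also applies to the CUE, where a rigid rotation costs nothing. With Eq. (2), it gives $0\le F_s(y)-F_s^\epsilon(y)\le s\epsilon y$. Lemma 1 itself gives $|\ln K_s-\ln K_{s,\eta}|\le s\epsilon N+O(1)$. Letting $\epsilon\to0$, we conclude that

$$
\ln K_s(t)=R_s(t)+o(N)\qquad(t\ge\tau_0N).\tag{S22}
$$

To prove part (a), note that Stirling's formula gives $F_s(y)=s^2\ln(1+y)+O(1)$, and that $F_s(y)/y$ is bounded below on bounded sets. Every sequence $(t_N,\mu_N)$ has a subsequence in one of three regimes.

- If $t\le\sqrt{N/\ln N}$, then $R_s=O(N/t)$, and (S16) gives $\ln K_s=O(N/t)$.
- If $t\ge\sqrt{N/\ln N}$ and $t/N\to0$, dominated convergence gives $R_s\sim s^2|\Sigma|\,t\ln(N/t)/2\pi$, and (S17) applies.
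- If $t\ge\tau_0N$, then $R_s\ge cN$, and (S22) applies.

The constants multiplying $N/t$ do not depend on the sequence. This proves Eq. (4). ∎

## IV. Failure of universality at earlier times

In this section $\langle\cdot\rangle$ is the GUE average. Choose $e=\pm1$ so that $\mathcal X=e\,\mathrm{Tr}\cos(th)$ has $\langle\mathcal X\rangle\ge0$. Reweight the GUE by $e^{\theta\mathcal X}$ with $\theta=N/2t^2$, and denote the new average by $\langle\cdot\rangle'$. Its potential is

$$
V(x)=\frac{x^2}2-\frac{e\cos(tx)}{2t^2}.
$$

Since $1/2\le V''\le3/2$, the ensemble satisfies (H1) and has Gaussian concentration [12].

We also have $|V'(x)-x|\le1/2t$, and the ordered log-gas density is log-supermodular. By the FKG inequality [20], the ordered eigenvalues lie stochastically between those of the GUE shifted by $\pm1/2t$. Section I D then gives (H2) with the semicircle density.

Jensen's inequality gives $\ln K_1(t)\ge\langle\sum_jf_0(\lambda_j)\rangle'$. As a periodic function of $\mu$, the right side has mean zero, and its first Fourier coefficient has modulus $|\langle\mathrm{Tr}\,e^{ith}\rangle'|$. The maximum of a real function of mean zero is at least the modulus of any of its Fourier coefficients. By convexity of $\ln\langle e^{\theta\mathcal X}\rangle$ in $\theta$,

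$$
\sup_\mu\ln K_1(t)\ge\langle\mathcal X\rangle'\ge\theta^{-1}\ln\langle e^{\theta\mathcal X}\rangle .\tag{S23}
$$

In the last average, change variables by $\lambda_j\mapsto\lambda_j+g(\lambda_j)$, where $g(x)=-e\alpha\sin(tx)/t$ and $0<\alpha\le1/2$. This changes $\mathcal X$ by $\alpha\sum_j\sin^2(t\lambda_j)+O(\alpha^2N)$.

Apply Jensen's inequality again. In the logarithm of the density ratio, including the Jacobian, the first-order term has mean zero by integration by parts. Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, the remainder is at least

$$
-\sum_{i,j}\Big(\frac{g(\lambda_i)-g(\lambda_j)}{\lambda_i-\lambda_j}\Big)^2-\frac N2\sum_jg(\lambda_j)^2 .
$$

The normalized one-point density of the GUE is uniformly bounded and converges in $L^1$. Its two-point function is at most the product of the one-point functions. The remainder therefore has mean at least $-C\alpha^2N^2/t$, and $\langle\sum_j\sin^2(t\lambda_j)\rangle\ge N/3$. For small $\alpha$,

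$$
\ln\langle e^{\theta\mathcal X}\rangle\ge\theta\alpha N/4-C\alpha^2N^2/t .
$$

Choose $\alpha=c'/t$ with $c'$ small. Then (S23) gives $\sup_\mu\ln K_1(t)\ge cN/t$, which is part (c). ∎
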